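\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\id}{\operatorname{id}}
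\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \emph{#2}\smallskip}

\title[Topological naturality of polyfold invariants]{Topological naturality of polyfold invariants\\ and pushing forward fundamental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmaltz proved that two polyfold models of a moduli space have the same invariants when one is suitably included in the other and an ``intermediary subbundle'' exists.
We prove this without the subbundle and without injectivity, for continuous morphisms which need be differentiable at only one point of each component of the moduli space.
With no differentiability at all, we show that the Fredholm index and, up to a locally constant sign, the fundamental class are determined by the underlying topological bundle and section on any one level $m\geq 1$.
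On level $0$ this is false.

The comparisons come from a push-forward formula, valid for every continuous morphism which is surjective on obstruction spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Polyfold invariants}

The polyfold theory of Hofer, Wysocki, and Zehnder \cite{HWZ} presents a compact moduli space $\cM$ as the zero set of an oriented $\ssc$-Fredholm section $\delbar$ of a strong bundle $W$ over an ep-groupoid $Z$.
We assume that $Z$ has no boundary, call $\bP=(Z,W,\delbar)$ a \textbf{Fredholm problem}, and write $d$ for its index.
The base and the bundle are filtered by levels,
\[
Z=Z_0\supset Z_1\supset\cdots\supset Z_\infty,\qquad W=W_0\supset W_1\supset\cdots\supset W_\infty,
\]
each with its own topology.

A $\ssc$-smooth map $f:Z\to\cO$ to an orbifold defines the \textbf{polyfold invariant}
\[
H^*_{\mathrm{dR}}(\cO)\to\R,\qquad \omega\mapsto\int_{\cM(\Lambda)}f^*\omega,
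\]
where $\cM(\Lambda)$ is the solution space of any regular perturbation $\Lambda$ \cite[Cor.~15.2]{HWZ}.
All these invariants are evaluations on a \textbf{fundamental class} $[\cM]\in\check H_d(\cM;\Q)$ in \v Cech homology.
Such a class was constructed by McDuff and Wehrheim \cite{MW}.
We give a definition suited to our purposes, and fix the weighting of isotropy, in \S~\ref{subsec:class}.

\subsection{Naturality for continuous morphisms}

A moduli space usually has many polyfold models, and one needs to know that they give the same invariants.
The general result in this direction is due to Schmaltz \cite[Thm.~1.3, \S~3.3]{Sch}.
He considers $\ssc$-smooth, injective, fully faithful maps $Z\hookrightarrow Z'$ and $W\hookrightarrow W'$ which identify the zero sets and, compatibly with orientations, the kernels and cokernels of the linearizations.
He proves that the invariants agree provided there is also an \emph{intermediary subbundle} of $W'$.
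This supplies perturbations of the larger problem which restrict to the smaller one and create no solutions outside of it.

We remove this hypothesis, along with the injectivity and nearly all of the differentiability.
A \textbf{continuous morphism} $\bP\to\bP'$ is a commutative diagram
\[
\begin{tikzcd}
W_\infty \arrow[r,"\Phi"] & W'_1\\
Z_\infty \arrow[r,"\phi"'] \arrow[u,"\delbar"] & Z'_1 \arrow[u,"\delbar'"']
\end{tikzcd}
\]
of continuous functors, where $\Phi$ covers $\phi$ and is linear on fibers.
It is defined only at smooth points, so it may lose any number of derivatives.
At a zero $x$ write $K_x=\ker D\delbar(x)$ and $C_x=\coker D\delbar(x)$.
The morphism is \textbf{surjective on obstructions} if $\Phi_x:(W_x)_\infty\to C'_{\phi(x)}$ is onto for every zero $x$.
This is automatic when $\Phi_x$ has dense image, as it does for inclusions of Sobolev completions.

\begin{theorem}[Naturality]\label{thm:naturality}
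Let $(\phi,\Phi):\bP\to\bP'$ be a continuous morphism between Fredholm problems of the same index. Suppose that:
\begin{enumerate}
\item it is surjective on obstructions;
\item $\phi$ induces a bijection $\cM\to\cM'$ and isomorphisms of the isotropy groups at the zeros;
\item each connected component of $\cM$ contains a point $[x]$ such that $\phi$ is differentiable at $x$, $D\phi(x)$ is injective on $K_x$, and the induced map of determinant lines preserves the orientations.
\end{enumerate}
Then $\phi_*[\cM]=[\cM']$.
Hence $\ssc$-smooth maps $f:Z\to\cO$ and $f':Z'\to\cO$ with $f=f'\circ\phi$ on $\cM$ define the same polyfold invariant.
\end{theorem}

In (3), the equality of the indices forces the injection $K_x\to K'_{\phi(x)}$ and the surjection $C_x\to C'_{\phi(x)}$ to be isomorphisms, so the map of determinant lines is defined.
The framework of \cite[\S~3.3]{Sch} implies (1)--(3). The naturality theorem of that paper therefore holds with no intermediary subbundle.
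For classically smooth embeddings of Hilbert bundles, the corresponding functoriality is due to Cieliebak, Mundet i Riera, and Salamon \cite{CMS}.

\subsection{Topological invariance}

One may then ask whether the invariants see the $\ssc$-smooth structure at all.
We call $\bP$ and $\bP'$ \textbf{isomorphic on level $m$} if, near the zero sets, there is an equivalence of topological groupoids $\phi:Z_m\to Z'_m$ covered by a fiberwise linear homeomorphism $W_m\cong\phi^*W'_m$ which takes $\delbar$ to $\phi^*\delbar'$.
Nothing is assumed about derivatives or about the other levels.

\begin{theorem}[Topological invariance]\label{thm:topological}
Let $1\leq m\leq\infty$, and let $\bP$ and $\bP'$ be isomorphic on level $m$, with $\cM\neq\emptyset$.
Then they have the same index, and
\[
\phi_*[\cM]=\epsilon\cdot[\cM']
\]
for a locally constant function $\epsilon:\cM'\to\{\pm1\}$.
\end{theorem}

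The sign is unavoidable, because the hypothesis does not involve the orientations. The range of levels is optimal.

\begin{theorem}[Failure on level $0$]\label{thm:level-zero}
For every $k\geq1$ there is a Fredholm problem of index $0$, with $\cM$ a point and $[\cM]=k\cdot[\mathrm{pt}]$, which is isomorphic on level $0$ to the identity section over a $\ssc$-Hilbert space.
\end{theorem}

For germs $(\R^n,0)\to(\R^n,0)$, Theorem~\ref{thm:topological} follows from the familiar invariance of the absolute degree under topological contact equivalence; see \cite{Ni}.
In infinite dimensions a homeomorphism need not respect any finite-dimensional reduction, and Theorem~\ref{thm:level-zero} shows that the analysis of the section must enter.

\subsection{Application: The polyfold Gromov--Witten invariants}

Theorem~\ref{thm:naturality} applies to the inclusions of Gromov--Witten polyfolds in \cite[\S\S~3.4--3.5]{Sch}.
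It recovers Schmaltz's results on exponential weights and punctures, with no special choice of cokernel vectors.
Theorem~\ref{thm:topological} immediately gives a statement about all $\ssc$-smooth structures at once.

\begin{corollary}
Let $\bP$ be the Gromov--Witten problem constructed in \cite{HWZGW} for a closed symplectic manifold, a homology class, a genus, and a number of marked points.
Any Fredholm problem isomorphic to $\bP$ on some level $m\geq1$ can be oriented near its zero set so that it defines the same fundamental class on the space of stable maps, and hence the same Gromov--Witten invariants.
\end{corollary}

\subsection{Pushing forward fundamental classes}

The comparisons above come from a formula which allows different moduli spaces and different indices. Cohomology has rational coefficients throughout.

\begin{theorem}[Push-forward formula]\label{thm:pushforward}
Let $(\phi,\Phi):\bP\to\bP'$ be a continuous morphism which is surjective on obstructions.
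There is a linear map $\phi_!:\check H^*(\cM)\to\check H^{*-(d-d')}(\cM')$ such that
\[
\phi_!(\phi^*\beta\cup\alpha)=\beta\cup\phi_!\alpha,\qquad
\langle\alpha,[\cM]\rangle=\langle\phi_!\alpha,[\cM']\rangle .
\]
In particular, $\phi_*[\cM]=0$ if $d>d'$. If $d=d'$, then
\[
\phi_*[\cM]=\deg\phi\cdot[\cM']
\]
for the locally constant function $\deg\phi:=\phi_!1:\cM'\to\Q$.
\end{theorem}

The statement is modeled on Manolache's virtual push-forward theorem in algebraic geometry \cite{Ma}; see also Lu and Tian \cite{LT} for proper Fredholm maps of Banach orbifolds.
It applies to every pullback of $\delbar'$ which is again a Fredholm problem. In that case it relates the invariants without the topological pullback condition under which perturbations are pulled back in \cite[Thm.~1.7]{Sch}.

The proof transports no perturbations.
Instead we reduce both problems to sections $s$ and $s'$ over finite-dimensional orbifolds $V$ and $V'$.
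The first difficulty is that $\phi$ does not map $V$ to $V'$.
We therefore compose it with a retraction onto $V'$, and show that $s'$, pulled back by the retraction, is divisible by $\delbar'$ up to a negligible error.
This form of Hadamard's lemma (Lemma~\ref{lem:division}) is where level $1$ is needed.
The second difficulty is that the resulting map $\psi$ is only continuous.
After a stabilization, however, the division splits $s$ as $(\psi^*s',s_N)$. The Thom class of the second component then defines a push-forward along $\psi$, and no derivative is required.

\subsection{Organization of the paper}

In \S~\ref{sec:reductions} we recall what we need from polyfold theory, construct finite-dimensional reductions, and define the fundamental class.
In \S~\ref{sec:naturality} we prove Theorems~\ref{thm:pushforward}, \ref{thm:naturality}, and \ref{thm:topological}, in this order.
In \S~\ref{sec:limits} we prove Theorem~\ref{thm:level-zero} and test the remaining hypotheses on examples.
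Appendix~\ref{appx} contains the local analysis; it depends only on \S~\ref{subsec:fredholm}.

\section{Finite-dimensional reductions in polyfold theory}\label{sec:reductions}

\subsection{Fredholm sections}\label{subsec:fredholm}

We use the terminology of \cite{HWZ}.
As in the definition of the branched integral, our ep-groupoids admit $\ssc$-smooth partitions of unity and have second countable, paracompact orbit spaces.
We write $W_m=W_{m,m}$, and give level $\infty$ the inverse limit topology.
The groupoid of zeros is denoted by $S\subset Z$, so that $\cM=\abs{S}$, and the isotropy groups by $G(x)$.
``Near $S$'' means over a neighborhood of $\cM$ in the orbit space.
We use three facts from \cite[Chs.~1, 3]{HWZ}.

\subsubsection{Scale calculus}
A $\ssc$-smooth map $h$ is of class $C^1$ from level $m+1$ to level $m$.
The map $(x,\zeta)\mapsto Dh(x)\zeta$ is continuous into level $m$, for $x$ on level $m+1$ and $\zeta$ on level $m$.
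In particular the operator norm of $Dh(x)$ on level $m$ is locally bounded for $x$ on level $m+1$.
For a $\ssc^+$-map the same statements hold with values one level higher.

\subsubsection{The normal form}
Let $F$ be a $\ssc$-Fredholm section of a strong bundle $W$ over an M-polyfold $X$, and let $F(y)=0$.
The definition of a Fredholm germ \cite[Def.~3.7]{HWZ} provides the following coordinates.
There are $\ssc$-Banach spaces $\EE=\R^n\oplus\mathbb{H}$ and $\FF=\R^N\oplus\mathbb{H}$. Near $y=0$, the space $X$ is the image $O$ of a $\ssc$-smooth retraction $r$ of an open set $U\subset\EE$.
There are projections $\Pi_x$ of $\FF$, $x\in U$, which form a strong bundle map, and $W_x=\im\Pi_x$ for $x\in O$.
The section $F$ is the restriction to $O$ of a $\ssc$-smooth map $g:U\to\FF$ of the form
\begin{equation}\label{eq:normal-form}
g(a,w)=(0,w-B(a,w))+c(a,w),\qquad B(0)=0,\quad c(0)=0,
\end{equation}
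with these properties.
\begin{itemize}
\item The map $c$ is $\ssc^+$.
\item For all $m\geq0$ and $\varepsilon>0$ we have $\abs{B(a,w)-B(a,w')}_m\leq\varepsilon\abs{w-w'}_m$ near $0$ on level $m$.
\item If $g(x)\in\im\Pi_x$, then $x\in O$.
\item $Dg(0)$ is $\ssc$-Fredholm, and the inclusions identify the kernel and cokernel of $DF(y)$ with those of $Dg(0)$.
\end{itemize}
The Fredholm property survives the addition of finite-dimensional factors to the base or the fiber, and the addition of a $\ssc^+$-section \cite[Thm.~3.2]{HWZ}.

\subsubsection{The implicit function theorem}
If $DF(y)$ is surjective, then so is the linearization at all nearby zeros. Near $y$ the zero set is a finite-dimensional submanifold tangent to $\ker DF$ \cite[Thm.~3.13]{HWZ}.
It consists of smooth points, and its inclusion is smooth into every level.

\subsection{Continuous morphisms}

A continuous morphism need only be defined near $S$, and only after the objects of $Z_\infty$ have been replaced by an open cover.
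In other words, we work with maps of topological stacks.
Maps between orbifolds are understood in the same way: they have equivariant local lifts to uniformizers, and vector bundles pull back along them.

\begin{definition}
We call $\phi$ \textbf{differentiable} at $x\in S$ if there is a linear map $D\phi(x):(T_xZ)_\infty\to T_{\phi(x)}Z'$ with the following property. For every $\ssc$-smooth germ $u:(\R^k,0)\to(Z,x)$, the map $\phi\circ u$ into level $0$ of a chart is differentiable at $0$, with derivative $D\phi(x)Du(0)$.
\end{definition}

Since $\phi\circ u$ is continuous into level $1$, the chain rule holds for its composition with a $\ssc$-smooth map. To see this, integrate the derivative of that map along segments and use its continuity.
Differentiating $\delbar'\circ\phi=\Phi\circ\delbar$ along curves gives $D\delbar'\circ D\phi(x)=\Phi_x\circ D\delbar(x)$.
Thus there are induced maps $K_x\to K'_{\phi(x)}$ and $C_x\to C'_{\phi(x)}$.

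\subsection{Reductions}

Finite-dimensional reductions of polyfold Fredholm sections are treated in \cite{MW,Ya}.
We need a single global reduction. We obtain it from the following theorem of Pardon, who points out its use for presenting derived orbifolds globally.

\begin{theorem}[{\cite[Thm.~1.1]{Pa}}]\label{thm:pardon}
A separated orbispace with compact coarse space carries a complex vector bundle of positive rank whose fibers are multiples of the regular representations of the isotropy groups.
\end{theorem}

\begin{lemma}\label{lem:bundle}
Near $S$ there is a $\ssc$-smooth Hermitian vector bundle $R\to Z$ of positive rank whose fibers are multiples of the regular representations.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:pardon} gives a continuous Hermitian bundle $R^0$ of this kind over $S$, of rank $n$ say.
Cover $\cM$ by finitely many uniformizers $U_j$ such that $R^0$ is unitarily trivialized over each $S\cap U_j$, and take $\bigsqcup U_j$ as the space of objects.
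Then $R^0$ is given by a continuous $U(n)$-valued cocycle $\kappa$ on the morphisms of $S$. Each object $z$ is the source of a bounded number of morphisms $\gamma:z\to z_\gamma$.
Choose a $\ssc$-smooth function $\beta$ on the objects, invariant under the group of each $U_j$, such that the sets $\abs{U_j\cap\supp\beta}$ are closed in $\abs Z$ and $\sum_\gamma\beta(z_\gamma)^2=1$ near $S$.

The morphisms between points of $S\cap\supp\beta$ form a compact set.
By the Stone--Weierstrass theorem we can approximate $\kappa$ uniformly on it by a $\ssc$-smooth matrix-valued function $\tilde\kappa$ on the morphisms of $Z$. We symmetrize so that $\tilde\kappa(\gamma^{-1})=\tilde\kappa(\gamma)^*$.
Consider the Hermitian matrix
\[
T_z=\bigl(\beta(z_\gamma)\beta(z_{\gamma'})\,\tilde\kappa(\gamma\gamma'^{-1})\bigr)_{\gamma,\gamma'}\quad\text{on}\quad\textstyle\bigoplus_{\gamma:z\to z_\gamma}\C^n .
\]
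It is functorial in $z$, with morphisms acting by relabeling the summands.
Near any $z_0$ its nonzero entries are indexed by continuations of morphisms out of $z_0$, by the condition on $\supp\beta$. So $T$ is locally a $\ssc$-smooth family of matrices of fixed size.

For $z\in S$, the matrix $T_z$ is close to the orthogonal projection onto the image of the equivariant isometry $R^0_z\ni v\mapsto(\beta(z_\gamma)\kappa(\gamma)v)_\gamma$.
Hence, near $S$, the spectral subspaces of $T_z$ for the eigenvalues greater than $1/2$ form a $\ssc$-smooth bundle $R$, and $R_z\cong R^0_z$ equivariantly for $z\in S$.
The nearby fibers are restrictions of these representations to subgroups, and so are also multiples of regular representations.
\end{proof}

A \textbf{$\ssc^+$-bundle map} $\tau:E\to W$, from a vector bundle of finite rank, is a fiberwise real linear functor which takes local $\ssc$-smooth sections to $\ssc^+$-sections.

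\begin{definition}
A \textbf{reduction} of $\bP$ consists of a $\ssc$-smooth Hermitian vector bundle $E$ near $S$, on whose fibers the isotropy groups act faithfully, and a $\ssc^+$-bundle map $\tau:E\to W$ such that $\tau(E_x)$ spans $C_x$ for all $x\in S$.
\end{definition}

\begin{lemma}\label{lem:tau}
Let $x\in S$ and let $Q\subset(W_x)_\infty$ be finite-dimensional.
There is a $\ssc^+$-bundle map $\tau:R^{\oplus k}\to W$, for some $k\geq1$, whose image contains $Q$.
Consequently, reductions exist.
\end{lemma}

\begin{proof}
Enlarge $Q$ to be $G(x)$-invariant, and choose an equivariant real linear surjection $R_x^{\oplus k}\to Q$.
Extend the images of a frame to $\ssc^+$-sections over a uniformizer \cite[Lem.~5.3]{HWZ}. Then average over $G(x)$, multiply by an invariant bump function, and extend by morphisms and by zero.
Spanning the cokernel is an open condition on $S$, by the implicit function theorem for $\delbar-\tau$ on the total space of the bundle. Since $\cM$ is compact, a finite direct sum of such maps is a reduction.
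\end{proof}

Given a reduction, the set
\[
V=\{(z,e)\in E\mid\delbar(z)=\tau(e)\}
\]
is, near $S=S\times0$, a smooth orbifold of dimension $d+\operatorname{rank}_\R E$.
We shrink it around $S$ as needed.
It comes with the projection $p:V\to Z_\infty$ and with the section $s(z,e)=e$ of $E$, whose zero set is $S$.
At $x\in S$ there is an exact sequence
\begin{equation}\label{eq:exact}
0\to K_x\to T_xV\xrightarrow{\ Ds\ }E_x\xrightarrow{\ \tau\ }C_x\to0 .
\end{equation}
The orientation of $\delbar$ and the complex orientation of $E$ orient $\delbar-\tau$, and hence $V$.
At $x\in S$ this is the orientation given by the usual isomorphism of determinant lines associated with \eqref{eq:exact}.
We only use that this rule is natural for isomorphisms of such sequences, and is unchanged when the identity map of an oriented even-dimensional space is added to $Ds$.

\subsection{The fundamental class and the branched integral}\label{subsec:class}

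By the cohomology of an orbifold we mean the rational cohomology of its orbit space.
An oriented $n$-orbifold has an integral $\int:H^n_c\to\Q$, computed on a uniformizer $U$ with group $G$ as $\frac1{\sharp G}\int_U$. It induces the Poincar\'e duality $H^k\cong(H^{n-k}_c)^*$ \cite{Sa}.
An oriented vector bundle has a rational Thom class, which is natural under continuous maps and multiplicative under direct sums.
For a continuous section $\sigma$ we write $\eu(\sigma)$ for the pullback of the Thom class. It is a class with support in the zero set of $\sigma$.
All our bundles have even rank, so these classes are central.

Recall that $\check H^*(\cM)$ is the direct limit of $H^*(O)$ over the neighborhoods $O$ of $\cM$ in $\abs V$, and that $\check H_d(\cM;\Q)$ is the dual of $\check H^d(\cM)$.
We define $[\cM]$ by
\begin{equation}\label{eq:class}
\langle\alpha,[\cM]\rangle=\int_O\alpha\cup\eu(s),\qquad\alpha\in H^d(O).
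\end{equation}

\begin{remark}
We also weight branched integrals by $1/\sharp G(x)$, whereas \cite{HWZ,Sch} use the effective quotient of $G(x)$.
The conventions agree when the isotropy groups act effectively on the charts of $Z$. Otherwise the local formulas differ by the order of the ineffective subgroup, and Stokes' theorem, being proved branch by branch, still holds.
Naturality requires the full group: consider the inclusion of $\{0\}/\pm1$ in $\C/\pm1$ with the section $z\mapsto z$.
\end{remark}

\begin{proposition}\label{prop:class}
The class $[\cM]$ is independent of the reduction.
For every closed $\ssc$-differential $d$-form $\omega$ on $Z$ and every regular perturbation $\Lambda$,
\[
\int_{\cM(\Lambda)}\omega=\langle[p^*\omega],[\cM]\rangle .
\]
\end{proposition}

\begin{proof}
The direct sum of two reductions $E$ and $\tilde E$ is a reduction. Inside its orbifold, $V$ is cut out transversally by the $\tilde E$-component of the section.
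Multiplicativity of Thom classes gives the first claim.

By \cite[Cors.~15.1,~15.2]{HWZ} it suffices to prove the second claim for one regular perturbation.
Let $(N,\cU)$ control the compactness of $\delbar$. Shrink $\cU$ and choose $\varepsilon>0$ so that the solutions of $\delbar(z)=\tau(e)$ with $[z]\in\cU$ and $\abs e<\varepsilon$ lie in a compact subset of a relatively compact open set $O\subset\abs V$.
Take finitely many local sections of $E$ with small supports over $\cU$, symmetrize them, multiply them by real parameters, and add them.
We obtain a multisection $\nu$ of $E$, with local branches $\nu_i$ and weights $w_i$. We can arrange that along $S$ each branch is a surjective linear function of the parameters.
For small generic parameters the sections $s-p^*\nu_i$ are then transversal, and $\Lambda=\tau\circ\nu$ is a regular perturbation.
The map $p$ is an orientation preserving diffeomorphism from the zero set of $s-p^*\nu_i$ to that of $\delbar-\tau\nu_i$.
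So $\int_{\cM(\Lambda)}\omega$ is the branched integral of $p^*\omega$ over the zero set of $s-p^*\nu$.

Let $\Theta$ be a Thom form of $E|_V$ supported close to the zero section.
The forms $\Omega_\lambda=\sum_iw_i(s-\lambda p^*\nu_i)^*\Theta$, $0\leq\lambda\leq1$, are globally defined on $O$, closed, and compactly supported. They are cohomologous with compact support by the homotopy formula.
The integral of $p^*\omega\wedge\Omega_0$ is \eqref{eq:class}. The integral of $p^*\omega\wedge\Omega_1$ tends to the branched integral as $\Theta$ is rescaled towards the zero section.
\end{proof}

\section{Naturality of the fundamental class}\label{sec:naturality}

\subsection{Retracting onto a reduction}

\begin{lemma}\label{lem:retraction}
Let $(E,\tau)$ be a reduction.
There are a $\ssc$-smooth Hermitian bundle $A\to Z$ near $S$, a neighborhood $X$ of $S$ in the total space of $E\oplus A$, and a $\ssc$-smooth map $\rho:X\to V$ with an isomorphism $\rho^*E\cong E$, such that:
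\begin{itemize}
\item $\rho$ and the isomorphism are the identity over $V\cap X$;
\item $D\rho(x)$ maps $A_x$ onto $T_xV$ for every $x\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the unitary frame bundle of $E$, with structure group $\mathsf G$.
The isotropy groups act freely on frames. Hence the orbit space $\tilde V$ of $P|_V$ is a smooth $\mathsf G$-manifold, and $V$ is equivalent to $[\tilde V/\mathsf G]$.
After shrinking $V$, the Mostow--Palais theorem \cite{Mo,Pal} gives an equivariant embedding $j$ of $\tilde V$ in a unitary representation $\mathbb U$.
Let $q$ be an equivariant tubular retraction onto $\tilde V$.

Put $A=P\times_{\mathsf G}\mathbb U$. Then $j$ is a smooth section of $A$ over $V$.
Near $S$ we extend it to a $\ssc$-smooth section over the total space of $E$, using local retractions onto $V$, averaging over isotropy groups, and a partition of unity.
The formula $q(j(z,e)+\eta)$, for $\eta\in A_z$, defines a $\mathsf G$-equivariant map from the frames of $E$ over a neighborhood $X$ of $S$ to $\tilde V$.
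Such a map is the same as a map $\rho:X\to[\tilde V/\mathsf G]$ with an isomorphism $\rho^*P\cong P$.
Both properties hold because $q$ is a retraction.
\end{proof}

On $X$ consider the sections
\begin{equation}\label{eq:F-gamma}
F(z,e,\eta)=(\delbar(z)-\tau(e),\eta)\in W\oplus A,\qquad
\gamma(z,e,\eta)=(\rho^*s)(z,e,\eta)-e\in E .
\end{equation}
After shrinking $X$, the first is a transversal Fredholm section with zero set $V\cap X$, and the second vanishes on this set.
Lemma~\ref{lem:division} gives a continuous bundle map $\ell:(W_1\oplus A)|_S\to E|_S$, characterized by
\[
\ell(D\delbar\,\zeta-\tau e,\eta)=Ds\,D\rho(\zeta,e,\eta)-e .
\]
Setting first $(\zeta,e)=0$ and then $\eta=0$, and using \eqref{eq:exact}, we find
\begin{equation}\label{eq:ell}
\ell(0\oplus A_x)=\im Ds(x),\qquad [\tau\ell(w,0)]=[w]\in C_x\quad\text{for }w\in(W_x)_1 .
\end{equation}

\subsection{The push-forward formula}

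\begin{proof}[Proof of Theorem~\ref{thm:pushforward}]
Fix a reduction of $\bP'$, with the data $A',X',\rho',F',\gamma',\ell'$ just constructed. There are three steps.

\step{1}{We choose a sufficiently large reduction of $\bP$.}

For any $\ssc^+$-bundle map $\tau:E\to W$, define a continuous bundle map over $S$ by
\begin{equation}\label{eq:Psi}
\Psi_x:E_x\oplus A'_{\phi(x)}\to E'_{\phi(x)},\qquad\Psi_x(e,\eta)=\ell'(\Phi\tau e,\eta).
\end{equation}
By \eqref{eq:exact} and \eqref{eq:ell}, $\Psi_x$ is surjective exactly when $\Phi\tau(E_x)$ spans $C'_{\phi(x)}$.
By hypothesis and Lemma~\ref{lem:tau}, we can achieve this at any given zero, and hence at all nearby zeros.
Taking a finite direct sum, we obtain a reduction $(E,\tau)$ for which $\Psi_x$ is surjective at every $x\in S$.

\step{2}{We construct a continuous map of reductions which intertwines the sections.}

Let $\hat V$ be the total space of the continuous bundle $\hat A=(\phi\circ p)^*A'$ over $V$.
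Put $\hat E=E\oplus\hat A$ and $\hat s(v,\eta)=(s(v),\eta)$.
The zero set of $\hat s$ is $S$. By the Thom isomorphism, \eqref{eq:class} holds with $(\hat V,\hat s)$ in place of $(V,s)$.
Near $S$ define
\[
u:\hat V\to X'_1,\quad u(v,\eta)=(\phi(p(v)),0,\eta),\qquad\psi=\rho'\circ u:\hat V\to V' .
\]
Then $\psi=\phi$ on $S$. Since $\delbar(p(v))=\tau s(v)$, we have
\[
F'(u(v,\eta))=(\Phi\tau s(v),\eta),\qquad\gamma'\circ u=\psi^*s' .
\]
Thus $F'\circ u$ is the image of $\hat s$ under a continuous bundle map into level $1$.
Extend \eqref{eq:Psi} to a continuous bundle map $\Psi^0:\hat E\to\psi^*E'$ near $S$, and put $\Delta=\psi^*s'-\Psi^0\hat s$.
Lemma~\ref{lem:division} shows that $\Delta=o(\abs{\hat s})$ as we approach any point of $S$.
Hence
\[
\Psi=\Psi^0+\frac{\operatorname{Re}\langle\,\cdot\,,\hat s\rangle}{\abs{\hat s}^2}\,\Delta
\]
extends continuously over $S$, where it equals \eqref{eq:Psi}. By construction $\Psi\hat s=\psi^*s'$.

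After shrinking $\hat V$, the map $\Psi$ is surjective.
Let $N$ be its kernel and $\pr_N$ the orthogonal projection onto it. Orient $N$ so that
\begin{equation}\label{eq:split}
(\Psi,\pr_N):\hat E\to\psi^*E'\oplus N
\end{equation}
preserves orientations. This isomorphism takes $\hat s$ to $(\psi^*s',s_N)$, where $s_N=\pr_N\hat s$. Therefore
\begin{equation}\label{eq:euler}
\eu(\hat s)=\psi^*\eu(s')\cup\eu(s_N).
\end{equation}

\step{3}{We push forward along the zero set of $s_N$.}

Let $Y\subset\abs{\hat V}$ be the zero set of $s_N$. By \eqref{eq:split}, $Y\cap\psi^{-1}(\cM')=\cM$.
For a relatively compact open neighborhood $O$ of $\cM$, the set
\[
O'=\abs{V'}\setminus\psi(Y\cap\partial O)
\]
is therefore an open neighborhood of $\cM'$.
Replace $O$ by $O\cap\psi^{-1}(O')$. Then $\psi:Y\cap O\to O'$ is proper.
For $\alpha\in H^k(O)$, Poincar\'e duality on $O'$ gives a unique class $\psi_!\alpha\in H^{k-(d-d')}(O')$ with
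\begin{equation}\label{eq:gysin}
\int_{O'}\beta\cup\psi_!\alpha=\int_O\psi^*\beta\cup\alpha\cup\eu(s_N)\qquad\text{for all }\beta\in H^*_c(O').
\end{equation}
The integrand on the right has compact support, by properness.

If we start with a smaller neighborhood $O_1$ of $\cM$, then $Y\cap O_1$ and $Y\cap O$ agree over some neighborhood of $\cM'$. The two definitions of $\psi_!\alpha$ agree there.
So we obtain $\phi_!$ in the direct limit.
The identity $\phi_!(\phi^*\beta\cup\alpha)=\beta\cup\phi_!\alpha$ is immediate from \eqref{eq:gysin}.
Taking $\beta=\eu(s')$ in \eqref{eq:gysin} and using \eqref{eq:euler} gives $\langle\phi_!\alpha,[\cM']\rangle=\langle\alpha,[\cM]\rangle$.
Finally $\langle\beta,\phi_*[\cM]\rangle=\langle\beta\cup\phi_!1,[\cM']\rangle$, and $\phi_!1$ has degree $d'-d$. This proves the last assertions.
\end{proof}

\subsection{The degree and naturality}

We keep the notation of the preceding proof.

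\begin{proposition}\label{prop:degree}
Suppose that $d=d'$ and that $[y]\in\cM'$ has finitely many preimages $[x_1],\dots,[x_k]\in\cM$. Then there are integers $n(x_i)$ with
\[
\deg\phi\,([y])=\sum_{i=1}^k\frac{\sharp G(y)}{\sharp G(x_i)}\,n(x_i).
\]
If $\phi$ is differentiable at $x_i$ and $D\phi(x_i)$ is injective on $K_{x_i}$, then $n(x_i)=\pm1$ is the sign of the induced map of oriented determinant lines.
\end{proposition}

\begin{proof}
Write $x=x_i$, and take $y=\phi(x)$ as representative. In uniformizers and a local trivialization of $N$, the germ
\[
\theta=(\psi,s_N):(\hat V,x)\to(V'\times N_x,(y,0))
\]
is a continuous map between oriented manifolds of the same dimension, and $x$ is isolated in its fiber.
Let $n(x)$ be its local Brouwer degree.
In \eqref{eq:gysin} take $\alpha=1$, and let $\beta$ be the top degree class supported at $[y]$ which lifts to the orientation generator in a uniformizer.
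The left side is $\deg\phi([y])/\sharp G(y)$. The right side is $\sum_in(x_i)/\sharp G(x_i)$.

Now suppose that $\phi$ is differentiable at $x$. Trivialize $\hat A$ by pulling back a $\ssc$-smooth frame of $A'$. Then $\psi$ is differentiable at $x$.
So is $s_N$, because it is a continuous matrix applied to the smooth map $\hat s$, which vanishes at $x$.
We obtain a commutative square
\[
\begin{tikzcd}[column sep=large]
T_x\hat V\arrow[r,"D\hat s"]\arrow[d,"D\theta"'] & \hat E_x\arrow[d,"{(\Psi_x,\pr_N)}"]\\
T_yV'\oplus N_x\arrow[r,"Ds'\oplus\id"] & E'_y\oplus N_x .
\end{tikzcd}
\]
The kernels of the rows are $K_x$ and $K'_y$. The map between them is $D\phi(x)$, since $D\rho'$ is the identity on $T_yV'$.
The cokernels are $C_x$ and $C'_y$. The map between them is induced by $\Phi_x$, by \eqref{eq:ell} and \eqref{eq:Psi}.
If the first map is injective, then both are isomorphisms, because the second is surjective and $d=d'$.
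The right vertical arrow is an orientation preserving isomorphism.
By the five lemma $D\theta$ is invertible, and by the rule for orienting reductions its sign is that of the map of determinant lines.
A continuous germ with an invertible derivative at the base point has local degree equal to the sign of that derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:naturality}]
The continuous bijection $\cM\to\cM'$ of compact Hausdorff spaces is a homeomorphism.
By Proposition~\ref{prop:degree}, the locally constant function $\deg\phi$ equals $1$ at a point of every component of $\cM'$, and hence everywhere.
Theorem~\ref{thm:pushforward} gives $\phi_*[\cM]=[\cM']$, and Proposition~\ref{prop:class} gives the equality of the invariants.
\end{proof}

\subsection{Independence of the scale smooth structure}

\begin{proof}[Proof of Theorem~\ref{thm:topological}]
Let $(\phi,\Phi)$ be an isomorphism on level $m\geq1$.
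It and its inverse restrict to continuous morphisms.
Both are surjective on obstructions, because smooth vectors are dense on level $m$ and the cokernels are finite-dimensional.

\step{1}{We show that $d=d'$ when $m<\infty$.}

Fix $x\in S$ and $y=\phi(x)$. We work in normal forms at these points, where $\phi$ is a local homeomorphism on level $m$.
Choose a linear map $L:\R^k\to(W_x)_\infty$ such that $L$ spans $C_x$ and $\Phi_xL$ spans $C'_y$.
Given a small $\varepsilon>0$, choose $L':\R^k\to(W'_y)_\infty$ with $\norm{L'-\Phi_xL}_m<\varepsilon$.
The sections
\[
F(z,e)=\delbar(z)-\Pi_zLe,\qquad F'(z,e)=\delbar'(z)-\Pi'_zL'e
\]
over $Z\times\R^k$ and $Z'\times\R^k$ have surjective linearizations at $x=(x,0)$ and $y=(y,0)$. The same formulas, with the filled sections in place of $\delbar$ and $\delbar'$, give normal forms for them.
Their local zero sets $V$ and $V'$ are manifolds of dimensions $d+k$ and $d'+k$.

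Let $\pi$ and $\pi'$ be the retractions of Appendix~\ref{appx}, and let $D'_\lambda$ be the deformation of Lemma~\ref{lem:deformation} for $F'$.
For $F'$ we use the following complement of the kernel. It is the sum of a complement of $K'_y$ and a subspace of $\R^k$ which $\Phi_xL$ maps isomorphically to $C'_y$.
This does not depend on $L'$, so the constants in Lemmas~\ref{lem:estimate} and~\ref{lem:deformation} stay bounded as $\varepsilon\to0$.
Below, $C$ denotes constants independent of $\varepsilon$; the neighborhoods may depend on it.

Put $\theta=\phi\times\id$. Then
\begin{equation}\label{eq:transport}
F'(\theta(z,e))=\Phi F(z,e)+(\Phi\Pi_zL-\Pi'_{\phi(z)}L')e .
\end{equation}
The last operator has norm less than $\varepsilon$ near $x$. The maps $\Phi^{\pm1}$ are locally bounded, being continuous and fiberwise linear.
Define germs
\[
\psi=\pi'\theta|_V:V\to V',\qquad\chi=\pi\theta^{-1}|_{V'}:V'\to V,\qquad H_\lambda=\pi\theta^{-1}D'_\lambda\theta|_V .
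\]
Then $H_0=\id$ and $H_1=\chi\psi$.

Write $e(\cdot)$ for the $\R^k$-coordinate, and let $v\in V$ be near $x$.
By \eqref{eq:transport}, $\abs{F'(\theta v)}_m\leq\varepsilon\abs{e(v)}$.
By Lemma~\ref{lem:deformation}, the point $v_\lambda=D'_\lambda\theta v$ satisfies
\[
\abs{F'(v_\lambda)}_m+\abs{e(v_\lambda)-e(v)}\leq C\varepsilon\abs{e(v)} .
\]
By \eqref{eq:transport} again, $\abs{F(\theta^{-1}v_\lambda)}_m\leq C\varepsilon\abs{e(v)}$. Lemma~\ref{lem:estimate} now gives
\[
\abs{e(H_\lambda v)-e(v)}\leq C\varepsilon\abs{e(v)} .
\]
Fix $\varepsilon$ with $C\varepsilon<1$. If $e(v)\neq0$, then $H_\lambda v\neq x$. If $e(v)=0$, then $\theta v\in V'$ and $H_\lambda v=v$.
So $H_\lambda$ is a homotopy of germs of maps of the pair $(V,V\setminus x)$.
In particular $\psi^{-1}(y)=\{x\}$. The same estimates show that $\chi^{-1}(x)=\{y\}$ near $y$.
The identity of $H_{d+k}(V,V\setminus x)\cong\mathbb Z$ therefore factors through $H_{d+k}(V',V'\setminus y)$, which forces $d=d'$.

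\step{2}{We show that $d=d'$ when $m=\infty$.}

Repeat Step 1 with $L'=\Phi_xL$, and with $D'_\lambda=r'\circ((1-\lambda)\id+\lambda\pi')$, where $r'$ is the retraction of the chart.
Each bound $C\varepsilon\abs{e(v)}$ is replaced by $o(\abs{e(v)})$ on every level, as $v\to x$ and uniformly in $\lambda$.
Indeed, the last operator in \eqref{eq:transport} now vanishes at $x$. The maps $\Phi^{\pm1}$ preserve such bounds, by continuity and linearity.
Lemma~\ref{lem:estimate} gives $\theta v-\pi'\theta v=o(\abs{e(v)})$ on every level. The bounds for $v_\lambda$ follow, because $r'$ and $F'\circ r'$ are locally Lipschitz from each level $j+1$ to level $j$.
The conclusion is as before.

\step{3}{We compare the classes.}

Identify $\cM$ with $\cM'$ by $\phi$.
By Theorem~\ref{thm:pushforward} there are locally constant functions $a$ and $b$ with $[\cM]=a\,[\cM']$ and $[\cM']=b\,[\cM]$.
They are integer-valued, by Proposition~\ref{prop:degree}.
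On the open and closed set where $ab=1$ we have $a=\pm1$, and we put $\epsilon=a$.
On its complement the equation $(ab-1)[\cM']=0$ shows that both classes vanish, and we put $\epsilon=1$.
\end{proof}

\section{The limits of naturality}\label{sec:limits}

\subsection{Dependence on the smooth structure at level zero}

The example uses the coordinate switching technique of infinite-dimensional topology \cite{Wo}.
Unit vectors which escape to infinity also underlie the counterexamples in scale calculus of Filippenko, Zhou, and Wehrheim \cite{FZW}.

\begin{proof}[Proof of Theorem~\ref{thm:level-zero}]
Let $H$ be the space of square summable complex sequences $(w_n)_{n\geq1}$, with levels $\abs w_m^2=\sum n^{2m}\abs{w_n}^2$. Write $\abs w=\abs w_0$.
Put $Z=\C\oplus H$, and let $W$ be the trivial strong bundle with fiber $Z$.

\step{1}{We construct the section.}

For integers $n\geq1$ define unitary maps $U_n:\C\oplus H\to H$ by
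\[
U_n(b,u)=(u_1,\dots,u_{n-1},b,u_n,u_{n+1},\dots).
\]
Join $U_n$ to $U_{n+1}$ by unitary transformations of the coordinates $n$ and $n+1$, along a smooth path which is constant near its ends.
This gives a family $U_\lambda$, $\lambda\geq1$, smooth in the operator norm.
For $i<\lfloor\lambda\rfloor$ the $i$th coordinate of $U_\lambda(b,u)$ is $u_i$. In particular the unit vector $\mathbf e_\lambda=U_\lambda(1,0)$ is supported in the coordinates $i\geq\lfloor\lambda\rfloor$.

Put $\lambda(r)=1+r^{-4}$, and define a norm preserving homeomorphism $h:\C\oplus H\to H$ by $h(x)=U_{\lambda(\abs x)}x$ and $h(0)=0$.
Write $h^{-1}(w)=(b(w),u(w))$.
The function $b(w)=\langle w,\mathbf e_{\lambda(\abs w)}\rangle$ is smooth on $H\setminus0$, and
\begin{equation}\label{eq:b}
\abs{b(w)}\leq\abs w^4\abs w_1 .
\end{equation}
Choose a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define continuous functions on $H$, vanishing where $b$ does, by
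\[
t=b\abs b^{-1/2},\qquad\tilde t=\chi(\abs b/\abs w^4)\,t .
\]
Then $\abs{\tilde t-t}\leq\sqrt2\,\abs w^2$.
The function $\tilde t$ is smooth on $H\setminus0$, and by \eqref{eq:b} it vanishes on the unit ball of level $1$.
So every point of level $1$ has a level $1$ neighborhood on which $\tilde t$ agrees with a classically smooth function on an open subset of $H$.
Apart from continuity, $\ssc$-smoothness is a condition on such neighborhoods only. Hence $\tilde t$ is $\ssc$-smooth.

Define
\[
\delbar(a,w)=(a^k+\tilde t(w),\,w).
\]
This differs from the identity by a $\ssc^+$-section. It is therefore an orientable Fredholm section of index $0$, and its only zero is $0$.
The reduction $E=\C$, $\tau(e)=(e,0)$ has $V\cong\C$ and $s(a)=a^k$. So $[\cM]=k\cdot[\mathrm{pt}]$ for one of the two orientations.

\step{2}{We construct the homeomorphism of the base.}

Put
\[
\phi(a,w)=\bigl(a^k+t(w),\,h(\abs a^{2k-1}a,u(w))\bigr).
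\]
This is a homeomorphism of $Z$ fixing $0$. It is the composition of the homeomorphisms
\[
(a,w)\mapsto(a,t,u)\mapsto(a^k+t,a,u)\mapsto(a^k+t,\abs a^{2k-1}a,u)
\]
with $\id\times h$. Writing $y=a^k+t$, we have
\[
\abs\phi^2=\abs y^2+\abs u^2+\abs a^{4k},\qquad\abs{(y,w)}^2=\abs y^2+\abs u^2+\abs t^4 .
\]
These two norms differ by at most $\bigl|\abs t^2-\abs a^{2k}\bigr|\leq\abs y(\abs t+\abs a^k)$, which is $o(\abs\phi)$ as $x=(a,w)\to0$.
Also $\delbar-(y,w)=O(\abs w^2)$. Hence $\abs{\delbar}/\abs\phi\to1$.
For each fixed $i$, the $i$th coordinates of the $H$-components of $\delbar$ and $\phi$ both equal $u_i$ near $0$.
It follows that the unit vectors $\alpha=\delbar/\abs\delbar$ and $\beta=\phi/\abs\phi$ satisfy $\alpha-\beta\to0$ weakly as $x\to0$.

\step{3}{We construct the bundle isomorphism.}

We now use the real inner product on $Z$.
Let $\norm{(a,w)}^2=\abs a^2+\sum n^{-2}\abs{w_n}^2$. On bounded sets this norm induces the weak topology.
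On $Z\setminus0$ put
\[
\delta=\min\bigl\{\tfrac1{10},(\abs x+\norm{\alpha-\beta})^{1/2}\bigr\}.
\]
Then $\delta\to0$ and $\norm{\alpha-\beta}=o(\delta)$ as $x\to0$.
The tails of $\alpha$ and $\beta$ are locally uniformly small. So a partition of unity gives a continuous function $\mu\geq1+1/\abs x$ such that $\mathbf e=(0,\mathbf e_\mu)$ satisfies $\abs{\langle\mathbf e,\alpha\rangle},\abs{\langle\mathbf e,\beta\rangle}\leq\delta^2$.
Note that $\norm{\mathbf e}\to0$ as $x\to0$.

Let $q$ be the unit vector in the direction of $\beta+\delta\mathbf e$. Then $\abs{q-\beta-\delta\mathbf e}\leq\delta^2$.
For $\sigma=\alpha$ and $\sigma=\beta$ we obtain
\[
\abs{q-\sigma}\geq\langle q-\sigma,\mathbf e\rangle\geq\delta-3\delta^2\geq\delta/2,\qquad\norm{q-\sigma}=o(\delta).
\]
Thus $n_\sigma=(q-\sigma)/\abs{q-\sigma}$ tends weakly to $0$.
The reflection $R_\sigma=\id-2\langle\,\cdot\,,n_\sigma\rangle n_\sigma$, which exchanges $\sigma$ and $q$, therefore tends strongly to the identity.
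Define
\[
\Phi_x=\frac{\abs{\phi(x)}}{\abs{\delbar(x)}}\,R_\beta R_\alpha\quad(x\neq0),\qquad\Phi_0=\id .
\]
The families $\Phi^{\pm1}$ are locally bounded and strongly continuous. Hence $(x,\xi)\mapsto(\phi(x),\Phi_x\xi)$ is a fiberwise linear homeomorphism of $W_0$.
Since $\Phi_x\delbar(x)=\phi(x)$, it carries $\delbar$ to the identity section.
\end{proof}

\subsection{The linear hypotheses}

\begin{example}
Theorem~\ref{thm:pushforward} fails without surjectivity on obstructions.
Include a point, with the zero bundle, as the zero of the section $x\mapsto x^2$ over $\R$.
Both indices are $0$. The first problem has count $1$ and the second has count $0$.
\end{example}

\begin{example}
Hypothesis (3) of Theorem~\ref{thm:naturality} cannot be replaced by the injectivity and $\ssc$-smoothness of $\phi$ and $\Phi$.
On $Z=\C\oplus H$ take $\delbar(a,w)=(a^k,w)$ and $\delbar'=\id$.
Let $T(a,w)=(a,(4^{-n}w_n)_n)$. The smooth vector $v=(0,(2^{-n})_n)$ is not in the image of $T$. Put
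\[
\Phi_{(a,w)}(c,u)=T(c,u)+ac\,v,\qquad\phi(a,w)=T(a^k,w)+a^{k+1}v .
\]
Then $\Phi\circ\delbar=\delbar'\circ\phi$, both maps are injective, and hypotheses (1) and (2) hold. The counts are $k$ and $1$.
\end{example}

\appendix

\section{Local analysis of transversal Fredholm sections}\label{appx}

Let $F$ be a $\ssc$-Fredholm section of $W\to X$ whose linearization is surjective at every zero, and let $V=F^{-1}(0)$.
At a given zero we use the normal form \eqref{eq:normal-form}.
Let $K=\ker Dg(0)=T_0V$, choose a $\ssc$-complement $Y$ of $K$ in $\EE$, and let $\pr$ be the projection onto $K$ along $Y$.
Then $Dg(0):Y\to\FF$ is a $\ssc$-isomorphism. Let $b_m$ be the norm of its inverse on level $m$.
The map
\[
\pi=(\pr|_V)^{-1}\circ\pr
\]
is a $\ssc$-smooth local retraction onto $V$. It is continuous from level $0$ to every level, and $x-\pi x\in Y$.

\begin{lemma}\label{lem:estimate}
Let $1\leq m<\infty$. As $x\to0$ on level $m$ and $x'\to0$ on level $m+1$,
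\begin{equation}\label{eq:mixed}
\abs{g(x)-g(x')-Dg(0)(x-x')}_m=o(\abs{x-x'}_m).
\end{equation}
Consequently $\abs{x-\pi x}_m\leq2b_m\abs{g(x)}_m$ near $0$ on level $m$.
\end{lemma}

\begin{proof}
Write $x=(a,w)$ and $x'=(a',w')$.
The contraction property gives $D_wB(0)=0$ and $\abs{B(a,w)-B(a,w')}_m=o(\abs{w-w'}_m)$.
The segment from $(a,w')$ to $(a',w')$ tends to $0$ on level $m+1$, and $B$ is $C^1$ from there to level $m$. Hence
\begin{equation}\label{eq:B}
\abs{B(x)-B(x')-D_aB(0)(a-a')}_m=o(\abs{x-x'}_m).
\end{equation}
This much holds also for $m=0$.
For $m\geq1$ the $\ssc^+$-map $c$ is $C^1$ from level $m$ to level $m$, and \eqref{eq:mixed} follows.
For the last claim take $x'=\pi x$, where $g$ vanishes.
\end{proof}

\begin{lemma}[Division]\label{lem:division}
Let $\gamma$ be a $\ssc$-smooth section of a vector bundle of finite rank over $X$ which vanishes on $V$.
For $y\in V$ let $\ell_y$ be the linear map on $(W_y)_1$ defined by $\ell_y\circ DF(y)=D\gamma(y)$.
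\begin{enumerate}
\item The map $\ell$ is continuous on $W_1|_V$.
\item Let $u:T\to X_1$ be a continuous map from a topological space, with $u(t_0)=y\in V$.
Suppose that $F\circ u=\sum_{i=1}^k\sigma_iw_i$, where $\sigma:T\to\R^k$ is a function and the $w_i:T\to W_1$ are continuous lifts of $u$.
Then, in a local trivialization and as $t\to t_0$,
\[
\gamma(u(t))=\sum_i\sigma_i(t)\,\ell_y(w_i(t_0))+o(\abs{\sigma(t)}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\ell_y$ is well defined, because $DF(y)$ is onto on level $1$ and $D\gamma(y)$ vanishes on its kernel $T_yV$.
Use a normal form at $y$, and extend $\gamma$ to $U$ as $\gamma\circ r$. This extension is $C^1$ on level $1$.

(1) Let $y'\in V$ tend to $0$; it does so on all levels.
Apply \eqref{eq:mixed} with $m=1$, $x'=y'$ and $x=y'+t\zeta$, where $\zeta\in\EE_2$ and $t\to0$. By density of $\EE_2$, it follows that $Dg(y')\to Dg(0)$ in the operator norm on level $1$.
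So $Dg(y'):Y_1\to\FF_1$ is invertible, and $\ker Dg(y')=T_{y'}V$ by a dimension count.
The map
\[
\tilde\ell_{y'}=D\gamma(y')\circ(Dg(y')|_{Y_1})^{-1}
\]
thus satisfies $\tilde\ell_{y'}Dg(y')=D\gamma(y')$. It restricts to $\ell_{y'}$, and it converges to $\tilde\ell_0$ in norm.

(2) As $x\to0$ on level $1$, Lemma~\ref{lem:estimate} gives
\begin{align*}
\gamma(x)=\gamma(x)-\gamma(\pi x)&=\tilde\ell_0Dg(0)(x-\pi x)+o(\abs{x-\pi x}_1)\\
&=\tilde\ell_0\,g(x)+o(\abs{g(x)}_1).
\end{align*}
Now substitute $g(u(t))=\sum_i\sigma_i(t)w_i(t_0)+o(\abs{\sigma(t)})$, which holds in $\FF_1$.
\end{proof}

The last lemma is used only for the invariance of the index.
Its proof follows a device familiar from quasilinear evolution equations: existence is obtained in a strong norm and uniqueness in a weaker one.

\begin{lemma}[Deformation]\label{lem:deformation}
Let $1\leq m<\infty$. Near $0$ in $X_m$ there is a continuous deformation $D_\lambda$, $0\leq\lambda\leq1$, with values in $X_m$, such that $D_0=\id$, $D_1=\pi$, and
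\[
\abs{F(D_\lambda x)}_m+\abs{D_\lambda x-x}_m\leq C\abs{F(x)}_m .
\]
The constant $C$ depends only on upper bounds for $b_m$ and for the level $m$ norm of $\Pi_x$ near $0$.
\end{lemma}

\begin{proof}
We claim that for small $(k,\xi)\in K\oplus\FF_m$ the equations
\begin{equation}\label{eq:solve}
\pr x=k,\qquad g(x)=\Pi_x\xi
\end{equation}
have a unique small solution $x(k,\xi)\in\EE_m$, which depends continuously on $(k,\xi)$.
Any solution lies in $O$, by the normal form.
Granting the claim, put $D_\lambda x=x(\pr x,(1-\lambda)g(x))$. Uniqueness gives $D_0=\id$ and $D_1=\pi$.
The bound on $F(D_\lambda x)$ is immediate. The other bound follows from Lemma~\ref{lem:estimate}, since $\pi D_\lambda x=\pi x$.

\emph{Uniqueness.}
Suppose that there are solutions $x_j\neq x_j'$ with the same data $(k_j,\xi_j)$, all tending to $0$ on level $m$.
Put $t_j=\abs{x_j-x'_j}_{m-1}$ and $\zeta_j=(x_j-x'_j)/t_j$.
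By scale calculus and linearity in $\xi$,
\[
\abs{g(x_j)-g(x'_j)}_{m-1}=\abs{(\Pi_{x_j}-\Pi_{x'_j})\xi_j}_{m-1}=O(\abs{\xi_j}_m\,t_j)=o(t_j).
\]
The vectors $(c(x_j)-c(x'_j))/t_j$ are bounded on level $m$, and so are precompact on level $m-1$.
Together with \eqref{eq:normal-form}, and \eqref{eq:B} on level $m-1$, this shows that a subsequence of $\zeta_j$ converges on level $m-1$ to a unit vector $\zeta\in Y_{m-1}$.
But then
\[
Dg(0)\zeta=\lim_j\int_0^1Dg(x'_j+\lambda(x_j-x'_j))\,\zeta_j\,d\lambda=0,
\]
a contradiction.

\emph{Existence and continuity.}
Let $J$ be the inverse of the $\ssc$-isomorphism $(\pr,Dg(0)):\EE\to K\oplus\FF$.
The solutions of \eqref{eq:solve} are the fixed points of
\[
T_{k,\xi}(x)=J\bigl(k,\ \Pi_x\xi+Dg(0)x-g(x)\bigr).
\]
By \eqref{eq:mixed} with $x'=0$, this map preserves the closed $\delta$-ball of $\EE_m$ if $\delta$ is small and $(k,\xi)$ is small compared with $\delta$.
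We have
\[
Dg(0)x-g(x)=(0,B(x)-D_aB(0)a)+Dc(0)x-c(x).
\]
All terms of $T$ other than $B(x)$ are continuous into level $m$, jointly in $(k,\xi)$ and in $x$ on level $m-1$. The ball is relatively compact on level $m-1$.
So these terms have relatively compact images as $(k,\xi)$ runs through a compact set $Q$.

Let $\mu$ be the Kuratowski measure of noncompactness on level $m$, and let $\Sigma$ be a subset of the ball.
Since $B$ is continuous in the finite-dimensional variable $a$ and $\varepsilon$-Lipschitz in $w$, we have $\mu(B(\Sigma))\leq2\varepsilon\mu(\Sigma)$.
For small $\delta$ it follows that
\[
\mu\Bigl(\bigcup_{(k,\xi)\in Q}T_{k,\xi}(\Sigma)\Bigr)\leq\tfrac12\mu(\Sigma).
\]
Darbo's theorem \cite{Da} states that a continuous self-map of a nonempty closed bounded convex subset of a Banach space has a fixed point if it contracts $\mu$ by a factor less than $1$. This gives existence.
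Applied to the set $\Sigma$ of all fixed points with data in $Q$, the same inequality shows that this set is relatively compact.
Together with uniqueness, this gives continuity.
\end{proof}

\end{document}
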